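# Every Approximation Algorithm Can Be Implemented for Learning Bidders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lucier showed that a monotone, loser-independent $c$-approximation algorithm for a combinatorial allocation problem yields a repeated auction with price of total anarchy $c+1$. He asked whether an arbitrary algorithm can be implemented with no loss. We give a polynomial-time black-box reduction that turns any $c$-approximation algorithm into a mechanism with price of total anarchy $c/(1-\varepsilon)$. The only exception is an instance in which exactly two bidders have nonzero valuations, where the bound is $2/(1-\varepsilon)$. Bidders have polynomial-time no-regret algorithms, and best-response dynamics reach the same guarantee in polynomial time. We also disprove Lucier's conjecture that his own mechanism has price of sinking $O(c)$.

## 1. Previous results

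The *price of total anarchy* of a repeated mechanism is the worst ratio between the optimal welfare and the long-run average welfare when every bidder has vanishing external regret.

**Reductions from algorithms.** Lucier [1, Theorem 3.4] obtained the bound $c+1$ for monotone loser-independent $c$-approximations, assuming that bidders avoid dominated strategies. For greedy algorithms with first-price payments, Syrgkanis and Tardos [2] and Lucier and Borodin [3] obtained bounds that are at most $c+0.58$ and approach $c$ exponentially fast as $c$ grows. Dütting, Kesselheim and Tardos [4] obtained $O(\alpha\beta)$ for an $\alpha$-approximate oblivious rounding of a smooth relaxation with price of anarchy $\beta$.

All of these results restrict the algorithm, and both [1] and [3] ask which other algorithms can be implemented. For truthful mechanisms, a general black-box reduction is impossible [5].

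**Efficient learning.** No-regret learning in simultaneous second-price auctions is intractable unless NP ⊆ RP [6]. The same paper obtains constant ratios for XOS bidders under the weaker notion of no-envy learning. For subadditive bidders, the single-bid auction [7] is efficiently learnable and has price of anarchy $O(\log m)$. Finding an efficiently learnable auction with constant price of anarchy is posed as an open problem in [8].

**Best responses.** Lucier [1] designed mechanisms with ratio $O(s)$ for bundles of size at most $s$ and ratio $O(\sqrt m)$ in general. He conjectured that his black-box mechanism has ratio $O(c)$ under random best responses [1, Conjecture 4.1]. Dütting and Kesselheim [9] obtained ratios $3$ for XOS bidders and $O(\log m)$ for subadditive bidders, for suitable best-response dynamics with item bidding.

## 2. Model and new results

There are $n\ge2$ bidders, a set $M$ of $m$ items, and a nonempty set $\mathcal F$ of feasible allocations. As in [3], replacing one bidder's bundle by $\emptyset$ preserves feasibility. Let $\mathcal F_i$ be the set of bundles that bidder $i$ receives in some feasible allocation.

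Bidder $i$ has quasilinear utility and a private valuation $v_i:\mathcal F_i\to[0,H]$ with $v_i(\emptyset)=0$, which is fixed over time. The bound $H$ is known. Values are integers unless stated otherwise; Section 6 treats real values. We write $\mathrm{OPT}$ for the optimal welfare.

An *algorithm* accesses valuations in one of three ways:

- by value queries;
- by value queries and demand queries with nonnegative rational item prices;
- by reading explicit XOR bids of at most $k$ bundles per bidder.

"Polynomial" means polynomial in $n$, $m$, $\log H$, $1/\varepsilon$, the algorithm's running time and, for XOR bids, $k$. For running-time claims, we assume that feasibility can be tested and that a bidder's most valuable bundle can be found in polynomial time. In a combinatorial auction that bundle is $M$.

Let $u_i(a)$ be bidder $i$'s utility at message profile $a$. Utilities and welfare are expectations over the mechanism's coins. The average external regret of $i$ in a play $a^1,\dots,a^T$ is
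$$r_i=\sup_{a_i'}\frac1T\sum_{t=1}^T\bigl(u_i(a_i',a^t_{-i})-u_i(a^t)\bigr).$$

In *best-response dynamics*, one bidder is activated in each round and plays a best response to the others' current messages. A *sweep* is an interval of rounds in which every bidder is activated.

**Theorem 1.** Let $\mathcal A$ be any deterministic $c$-approximation algorithm, and let $0<\varepsilon\le1/2$. There is a polynomial-time mechanism, identical in every round and without memory, in which each bidder submits a valuation and a string of polynomial length $L$. Payments are nonnegative and never exceed the declared value of the bundle received. Put
$$\kappa=\frac{\varepsilon}{8n^3L^2},\qquad W=\begin{cases}(1-\varepsilon)\,\mathrm{OPT}/2&\text{if exactly two bidders have }v_i\not\equiv0,\\ (1-\varepsilon)\,\mathrm{OPT}/c&\text{otherwise.}\end{cases}$$

**(a) Arbitrary low-regret play.** Every play has average welfare at least $(1-\sum_i r_i/\kappa)\,W$. Every coarse correlated equilibrium has welfare at least $W$.

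**(b) Efficient learning.** Each bidder has a learning algorithm that uses only his own valuation and public feedback, and whose running time is polynomial, also in $T$. Against arbitrary opponents, with probability at least $1-\delta$ it achieves
$$r_i\le 2\kappa nL\sqrt{(L+\ln(1/\delta))/T}.$$

**(c) Best responses.** Best responses can be computed in polynomial time. From any initial profile and under any tie-breaking, every round after the first $2L+2$ sweeps has welfare at least $W$. Under uniformly random activation, these sweeps take $O(Ln\log n)$ rounds in expectation.

Thus the price of total anarchy is at most $\max\{c,2\}/(1-\varepsilon)$ on all instances. We assume neither monotonicity nor loser-independence, and bidders may overbid or play dominated strategies.

If $\mathcal A$ is randomized, draw and publish its coins once, before the first round. The proof applies to each coin string, with the welfare of $\mathcal A$'s output in place of $\mathrm{OPT}/c$. The welfare guarantees then hold in expectation over that draw.

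The second result shows that Lucier's original mechanism cannot achieve (c).

**Theorem 2.** Conjecture 4.1 of [1] is false. For the greedy $5$-approximation on bundles of size at most $4$, there are instances on which, with probability $1-o(1)$, random best-response dynamics in Lucier's mechanism have long-run average welfare $O(n^{-1/7})\cdot\mathrm{OPT}$.

**Scope.** Theorem 1 concerns the two behavioural models of [1]. Our mechanism is randomized and more elaborate than those of [1–4]. We do not claim the Bayes–Nash guarantees of [2–4], the Byzantine resilience of [1], or protection against a bidder who accepts regret in order to influence future play.

**Method and credit.** Bidders guess the transcript of $\mathcal A$. Each bidder is offered the bundle prescribed by the *other* bidders' guesses. Occasional real sales make lying costly, and zero-sum bets make incorrect guesses costly.

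Following the others' unanimous report goes back to Maskin [10]. Small-probability truth-eliciting lotteries and penalties for the first deviation come from Abreu and Matsushima [11]. Banerjee, Chen and Sun [12] use related tools for implementation in correlated equilibrium. These mechanisms ask for entire type profiles, and their solution concepts do not cover external regret. Settling a dispute at the first disagreement is borrowed from refereed computation [13], and the cancellation of zero-sum payoffs in a sum of regrets appears in [14]. The new step is Lemma 7, which bounds the total regret from below at every message profile with only polynomial loss.

## 3. From queries to offers

We work in enough generality to cover real values later. Fix $\theta\in[1/4,3/4]$ and $0<\gamma\le\theta$. A profile $v$ is *separated* if every value $v_i(S)$ is at distance at least $\gamma$ from $\theta+\mathbb Z$. Put
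$$\hat v_i(S)=\lceil v_i(S)-\theta\rceil,\qquad N=\{i:\hat v_i\not\equiv0\}.$$
**For Theorem 1, take $\theta=\gamma=1/2$.** Every integer profile is then separated, and $\hat v=v$.

An *offer* to bidder $i$ is a function $z:\mathcal F_i\to\mathbb Z_{\ge0}\cup\{\infty\}$, which prices bundle $S$ at $z(S)+\theta$. A valuation $d_i$ *accepts* the offer if $d_i(S)>z(S)+\theta$ for some $S$.

To *execute* an accepted offer, sell the bidder a bundle maximizing $d_i(S)-z(S)$ at its price, breaking ties by a fixed rule. Executing a rejected offer does nothing.

The true valuation accepts $z$ exactly when $\hat v_i(S)>z(S)$ for some $S$. The *flat offer* is $z\equiv0$, so $v_i$ accepts it exactly when $i\in N$. A valuation that rejects the flat offer rejects every offer. The *offer of $S$* has $z(S)=0$ and $z=\infty$ elsewhere.

An *offer tree* of depth $L\ge1$ is a complete binary tree whose vertices are binary strings. Each internal node $w$ has an owner $o(w)$ and an offer $z_w$ to that owner. Each leaf $\tau\in\{0,1\}^L$ has a feasible allocation $x(\tau)$. The *true leaf* $\tau^*$ is reached by following the true answers, with $1$ for acceptance.

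**Lemma 3.** There is an offer tree of polynomial depth such that $x(\tau^*)$ is the output of $\mathcal A$ on $\hat v$. Its labels are computable in polynomial time. Its offers can be executed on integer declarations in polynomial time, with the same type of access that $\mathcal A$ uses.

*Proof.* We simulate each type of access.

*Value queries.* The offer with $z(S)=t$ and $z=\infty$ elsewhere tests whether $\hat v_i(S)>t$. Binary search finds $\hat v_i(S)$.

*Demand queries.* Let the item prices $p$ have common denominator $q$. For $U\subseteq M$ and $t\ge0$, set $z(S)=\lfloor p(S)+t\rfloor$ if $S\subseteq U$, and $z(S)=\infty$ otherwise. This offer is accepted exactly when some $S\subseteq U$ has $\hat v_i(S)-p(S)>t$.

Binary search with $U=M$ finds the maximum surplus $\sigma$, which is a multiple of $1/q$. If $\sigma=0$, return $\emptyset$. Otherwise put $t=\sigma-1/q$ and *prune* $U$: consider the items in order, deleting each one if the offer remains accepted without it. The final $U$ contains a demanded bundle. It equals that bundle, since any additional item would have been deleted.

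For integer $d_i$ and $S\subseteq U$, we have $d_i(S)-z(S)=\lceil d_i(S)-p(S)-t\rceil$. So the offer can be executed with one demand query, in which items outside $U$ cost more than $H$, and one value query.

*XOR bids.* Maintain an XOR valuation $h\le\hat v_i$, initially zero. Use the offer $z(S)=h(S)$ for $S\subseteq U$, with $z=\infty$ elsewhere. If it is rejected for $U=M$, then $h=\hat v_i$.

Otherwise pruning finds an inclusion-minimal $S$ with $\hat v_i(S)>h(S)$. Since $h$ is monotone, $S$ is one of the bidder's listed bundles. Find its value and add it to $h$. This happens at most $k$ times. These offers can be executed by scanning the declared bids.

Now run $\mathcal A$ with these simulations. If a sequence of answers leads to a malformed query, an exceeded time bound or an infeasible output, stop with the empty allocation. Pad all paths to equal length with the offer $z\equiv\infty$. ∎

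## 4. The mechanism

Bidder $i$ submits $a_i=(d_i,\tau_i)$, where $d_i$ is a declared valuation and $\tau_i\in\{0,1\}^L$ is a *guess*. Let $P$ be the set of bidders whose declarations accept the flat offer. Let $\alpha(w)\in\{0,1\}$ be the answer of $d_{o(w)}$ to $z_w$.

For distinct leaves $\sigma,\tau$ with longest common prefix $w$, define the bet
$$b(\sigma,\tau)=\begin{cases}L-|w|&\text{if the bit of $\sigma$ after $w$ is }\alpha(w),\\-(L-|w|)&\text{otherwise.}\end{cases}$$
Put $b(\tau,\tau)=0$. The *score* of bidder $i$ is
$$s_i=nL+\sum_{j\in P\setminus\{i\}}b(\tau_i,\tau_j)\quad\text{if }i\in P,\qquad s_i=0\quad\text{if }i\notin P.$$
Since $b$ is antisymmetric and $|b|\le L$,
$$0\le s_i<2nL,\qquad \sum_i s_i=nL|P|.\tag{1}$$

Let $\beta=\gamma/(2n^2L^2)$. The mechanism runs one of three branches.

1. **Audit, with probability $\varepsilon/2$.** Choose a bidder $j$ and one of the $L$ proper prefixes $w$ of $\tau_j$, both uniformly. If $o(w)\ne j$, execute $z_w$.
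2. **Rebate, with probability $\varepsilon/2$.** Choose a bidder $i$ uniformly and execute the flat offer to him. Reduce his payment by $\beta s_i$.
3. **Allocation, with probability $1-\varepsilon$.**
   - If $|P|\ge3$: for each $i\in P$ such that all bidders in $P\setminus\{i\}$ submit the same guess $\tau$, execute the offer of $x_i(\tau)$ to $i$.
   - If $|P|\in\{1,2\}$: execute the flat offer to a uniformly random member of $P$.

Nothing else is allocated. After the round, the mechanism publishes $P$, the guesses, and the declared answers along the guessed paths. Each round requires only $n$ simulated runs of $\mathcal A$, one for each guess.

The outcome is feasible. Serving one bidder alone is always feasible. If $|P|\ge3$ and two bidders are served in the allocation branch, both are served according to the guess of a third member of $P$. So all allocated bundles come from a single feasible allocation.

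No bidder pays more than his declared value. Payments are nonnegative because $\beta s_i<\gamma\le\theta$.

## 5. Proof of Theorem 1

Fix a separated profile $v$, and set
$$\kappa=\frac{\varepsilon\beta}{2n}=\frac{\varepsilon\gamma}{4n^3L^2},\qquad \Delta=\frac{\varepsilon\gamma}{2nL}=2n^2L\kappa.$$
For $\gamma=1/2$, this is the $\kappa$ of Theorem 1.

### 5.1 Declarations

Let $U_i(d_i,z)$ be bidder $i$'s true utility when $z$ is executed on $d_i$. His *loss* on $z$ is $U_i(v_i,z)-U_i(d_i,z)$, which is nonnegative.

If $d_i$ and $v_i$ give different answers to $z$, the loss is at least $\gamma$. Indeed, by separation, the bidder either gives up a surplus of at least $\gamma$ or buys a bundle with surplus at most $-\gamma$.

**Lemma 4.** There is a list of offers $z$ with weights $q_z\ge\varepsilon/(2nL)$, both depending only on $a_{-i}$, such that
$$u_i(a)=\sum_z q_zU_i(d_i,z)+\kappa s_i(a).\tag{2}$$

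*Proof.* The set $P'=P\setminus\{i\}$ depends only on $a_{-i}$. List the following offers:

- $z_w$ with weight $\varepsilon/(2nL)$, for each $j\ne i$ and each proper prefix $w$ of $\tau_j$ owned by $i$;
- the flat offer with weight $\varepsilon/(2n)$;
- the offer of $x_i(\tau)$ with weight $1-\varepsilon$, if $|P'|\ge2$ and all members of $P'$ guess $\tau$;
- the flat offer with weight $(1-\varepsilon)/(1+|P'|)$, if $|P'|\le1$.

If $i\in P$, then (2) restates the mechanism. If $i\notin P$, then $d_i$ rejects every offer and both sides vanish. ∎

We call an offer of the last two kinds the bidder's *allocation offer*. Call $i$ *accurate* at $a$ if his loss on every listed offer is less than $\gamma$. An accurate bidder has two properties:

- **(A1)** $i\in P$ if and only if $i\in N$.
- **(A2)** $\alpha(w)$ is the true answer at every node $w$ that $i$ owns and that is a prefix of another bidder's guess.

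**Lemma 5.** Replacing $d_i$ by $v_i$ while keeping $\tau_i$ never decreases $u_i$. It strictly increases $u_i$ if $i$ is inaccurate.

*Proof.* If $i$ is inaccurate, the sum in (2) increases by at least $\Delta$. By (1), the score term decreases by less than $2nL\kappa\le\Delta$.

If $i$ is accurate, the sum does not decrease. His score is unchanged by (A1) and (A2), because each of his bets is settled at a prefix of another bidder's guess. ∎

### 5.2 Good profiles

Call a message profile *good* if the following three conditions hold:

- $P=N$;
- if $|N|\ge3$, then every member of $N$ guesses $\tau^*$;
- every member of $N$ has loss less than $\gamma$ on his allocation offer.

**Lemma 6.** At a good profile, the expected $\hat v$-welfare of the allocation branch is $\sum_i\hat v_i(x_i(\tau^*))$ if $|N|\ge3$. It is at least $\mathrm{OPT}(\hat v)/|N|$ if $|N|\in\{1,2\}$.

*Proof.* If $|N|\ge3$, each $i\in N$ is offered $x_i(\tau^*)$ and accepts exactly when its $\hat v_i$-value is positive. All other bidders have $\hat v_i\equiv0$.

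If $|N|\in\{1,2\}$, the selected bidder receives a bundle $S$ with $v_i(S)>\max v_i-\gamma$. By separation, $\hat v_i(S)=\max\hat v_i$. Finally, $\mathrm{OPT}(\hat v)\le\sum_{i\in N}\max\hat v_i$. ∎

If $N=\emptyset$, then $\mathrm{OPT}(\hat v)=0$. Hence, for integer valuations, **every good profile has welfare at least $W$.**

### 5.3 The regret inequality

Let $a_i^*=(v_i,\tau^*)$. This message does not depend on the play, so it is a valid benchmark for external regret.

**Lemma 7.** For every message profile $a$,
$$R(a):=\sum_i\bigl(u_i(a_i^*,a_{-i})-u_i(a)\bigr)\ \ge\ \kappa\cdot\mathbf 1[a\text{ is not good}].$$

*Proof.* Deviating to $a_i^*$ never decreases the sum over offers in (2).

Suppose first that some bidder is inaccurate. His sum increases by at least $\Delta$. The scores after deviation are nonnegative, and the actual scores total at most $n^2L$. Thus $R(a)\ge\Delta-n^2L\kappa\ge\kappa$.

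Now suppose that all bidders are accurate. Then $P=N$, and no deviation to $a_i^*$ changes $P$. The profile fails to be good only if $|N|\ge3$ and the set
$$J=\{j\in N:\tau_j\ne\tau^*\}$$
is nonempty. By (1), the actual bets cancel, so
$$R(a)\ge\kappa\sum_{j\in J}\ \sum_{i\in N\setminus\{j\}}b^{(i)}(\tau^*,\tau_j),\tag{3}$$
where $b^{(i)}$ is computed from the declarations $(v_i,d_{-i})$.

For $j\in J$, let $w_j$ be the longest common prefix of $\tau_j$ and $\tau^*$, and put $\lambda_j=L-|w_j|\ge1$. We always have $b^{(i)}(\tau^*,\tau_j)\ge-\lambda_j$. If $\alpha(w_j)$ is the true answer, it remains true when $d_i$ is replaced by $v_i$, and then $b^{(i)}(\tau^*,\tau_j)=\lambda_j$.

*Case 1: $\alpha(w_j)$ is true for every $j\in J$.* Then (3) gives
$$R(a)\ge\kappa(|N|-1)\sum_{j\in J}\lambda_j.$$
This is nonnegative, and it is at least $\kappa$ if $a$ is not good.

*Case 2: $\alpha(w_h)$ is false for some $h\in J$.* By (A2), only the owner of $w_h$ can have a guess extending $w_h$. So $h$ is the owner, and no other guess extends $w_h$.

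Since $w_h$ is a prefix of $\tau^*$, every $j\in N\setminus\{h\}$ belongs to $J$, and $w_j$ is a proper prefix of $w_h$. In particular, $\lambda_j\ge\lambda_h+1$. The node $w_j$ is a prefix of both $\tau_j$ and $\tau_h$, and at least one of $j,h$ does not own it. Hence $\alpha(w_j)$ is true by (A2). Now (3) gives
$$R(a)\ge\kappa(|N|-1)\Bigl(\sum_{j\in N\setminus\{h\}}\lambda_j-\lambda_h\Bigr).$$
If $|N|\ge2$, this is at least $\kappa$. If $|N|=1$, it is zero and $a$ is good. ∎

**Proof of (a).** Averaging Lemma 7 over the rounds shows that at most a fraction $\sum_i r_i/\kappa$ of them are not good. Good rounds have welfare at least $W$, and all rounds have nonnegative welfare. In a coarse correlated equilibrium $\mathbb E[R(a)]\le0$, so $a$ is good almost surely. ∎

### 5.4 Efficient learning

We use the standard guarantee for exponential weights [15, Corollary 4.2]. Suppose there are $K$ actions, payoffs lie in an interval of length $D$, and the horizon is $T$. With a suitable learning rate $\eta$, against any adaptive opponent, the total regret is at most
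$$D\sqrt{T/2}\,\bigl(\sqrt{\ln K}+\sqrt{\ln(1/\delta)}\bigr)$$
with probability at least $1-\delta$.

**Proof of (b).** Bidder $i$ always declares $v_i$. By Lemma 5, he need only compete with messages of the form $(v_i,\sigma)$. If $i\notin N$, all such messages have utility zero, and we are done.

Otherwise, by (2), the part of his utility in round $t$ that depends on $\sigma$ is $\kappa f_t(\sigma)$, where
$$f_t(\sigma)=\sum_{j\in P^t\setminus\{i\}}b(\sigma,\tau_j^t)\in[-nL,nL].$$
He runs exponential weights on the $2^L$ leaves. Taking $K=2^L$ and $D=2nL$ gives the stated regret bound.

It remains to sample efficiently. For each $j\in P^t\setminus\{i\}$ and each proper prefix $w$ of $\tau_j^t$, consider the child of $w$ that leaves $\tau_j^t$. Place weight $L-|w|$ on that child if it agrees with $\alpha(w)$, and weight $-(L-|w|)$ otherwise. Then $f_t(\sigma)$ is the total weight on the path to $\sigma$. There are at most $nL$ such weights, and the public feedback determines them.

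Let $C(w)$ be the weight accumulated at $w$ over past rounds. Define
$$Z(w)=e^{\eta C(w)}\ \text{ at leaves},\qquad Z(w)=e^{\eta C(w)}\bigl(Z(w0)+Z(w1)\bigr)\ \text{ elsewhere}.$$
If no weight has been placed in the subtree of $w$, then $Z(w)=2^{L-|w|}$. Only $O(nLT)$ vertices remain to be evaluated. Descending from the root and choosing each child with probability proportional to its $Z$-value samples from the exponential-weights distribution. ∎

If all bidders use this algorithm and
$$T\ge4n^4L^2\bigl(L+\ln(1/\delta)\bigr)/\varepsilon^2,\tag{4}$$
then, with probability at least $1-n\delta$, at most an $\varepsilon$ fraction of the rounds are not good.

### 5.5 Best responses

**Proof of (c).** By Lemma 5, a bidder can best respond by declaring $v_i$ and choosing a maximum-weight path in the tree just described. The same recursion, with maximization in place of summation, finds this path.

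Lemma 5 also shows that a bidder is accurate immediately after any best response. By (A1), we have $P=N$ at all times after the first sweep.

Suppose $|N|\ge3$. We prove by induction on $k$ that, at all times after sweep $2k+1$, every guess in $N$ agrees with $\tau^*$ on its first $k$ bits. The case $k=0$ is trivial.

Assume the claim for some $k<L$, and let $w$ be the length-$k$ prefix of $\tau^*$. After sweep $2k+1$, the node $w$ always lies on the guess of someone other than its owner. By (A2), $\alpha(w)$ is therefore true at all times after sweep $2k+2$.

Consider a later update by $i\in N$. His new guess extends $w$ by the induction hypothesis. By (2), it maximizes his score given the declarations. Compare guesses extending $w$ with the correct and the incorrect next bit:

| Opponent's next bit | Bet with the correct bit | Bet with the incorrect bit |
|---|---|---|
| correct | at least $-(L-k-1)$ | $-(L-k)$ |
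| incorrect | $L-k$ | at most $L-k-1$ |

The correct bit is strictly better against every opponent in $N$, so $i$ chooses it. The claim thus holds for $k+1$ after sweep $2k+3$.

After sweep $2L+1$, all members of $N$ guess $\tau^*$, and their allocation offers never change again. If $|N|\le2$, those offers are already fixed after the first sweep. After one further sweep, every member of $N$ always has loss less than $\gamma$ on his allocation offer. All subsequent profiles are good.

Under uniform activation, a sweep takes $O(n\log n)$ rounds in expectation by the coupon-collector bound. ∎

## 6. Consequences

**Combinatorial auctions.** Applying Theorem 1 to known algorithms, and rescaling $\varepsilon$, gives the following ratios for both no-regret and best-response bidders. Learning is efficient in every case. The last three rows assume at least three bidders with nonzero valuations.

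| Valuations | Queries | Ratio | Algorithm |
|---|---|---|---|
| subadditive | value and demand | $2+\varepsilon$ | [16] |
| XOS | value and demand | $e/(e-1)+\varepsilon$ | [16] |
| submodular | value only | $e/(e-1)+\varepsilon$ | [17] |
| submodular | value and demand | a constant below $e/(e-1)$ | [18] |

The first row improves the $O(\log m)$ bound of [7] to a constant, though with a less simple auction.

**Optimality.** Suppose a polynomial-time mechanism with polynomial-time learners attains ratio $c'$ within polynomially many rounds. Simulating the learners and returning the allocation of a random round gives a randomized $c'$-approximation algorithm. So, apart from $\varepsilon$ and the two-bidder exception, the best ratio of an efficiently learnable mechanism equals the best ratio of an efficient algorithm.

**Real values.** These cost an arbitrarily small additive term.

**Corollary 8.** Suppose values are real numbers in $[0,H]$, and valuations are either arbitrary monotone functions accessed by value queries or XOR bids. For any $\zeta>0$, there is a random choice of mechanism, made once, whose expected long-run welfare under no-regret or best-response play is at least
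$$(1-\varepsilon)^2\,\mathrm{OPT}/\max\{c,2\}-\zeta.$$
Its running time and the convergence times in (4) and (c) are polynomial, also in $\log(1/\zeta)$.

*Proof.* Measure money in units of $\zeta/n$. Draw $\theta$ uniformly from $[1/4,3/4]$, and put $\gamma=\varepsilon/(4n2^m)$. Each value lies within distance $\gamma$ of $\theta+\mathbb Z$ with probability at most $4\gamma$. Hence $v$ is separated with probability at least $1-\varepsilon$.

Both valuation classes are preserved by $v\mapsto\hat v$. The value and XOR offers of Lemma 3 can also be executed on real declarations. So Section 5 applies whenever $v$ is separated.

We have $v_i-\theta\le\hat v_i\le v_i+1-\theta$. By Lemma 6, the true welfare of the allocation branch at a good profile is at least
$$\frac{\mathrm{OPT}-n\theta}{\max\{c,2\}}-n(1-\theta)\ \ge\ \frac{\mathrm{OPT}}{\max\{c,2\}}-n,$$
and $n$ units equal $\zeta$. Finally, neither (4) nor the number of sweeps depends on $\gamma$. ∎

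## 7. Proof of Theorem 2

We use the model of [1]. Each bid is single-minded, at the bidder's true value. The algorithm accepts bids greedily in decreasing order of value and charges critical prices. Thus bidder $i$'s price for $S$ is the largest winning bid that meets $S$ when $i$ is absent, or zero if there is none.

Initially all bids are empty. In each round a uniformly random bidder switches to a best response if this strictly improves his utility. All our bidders have XOR valuations. Prices are monotone in the bundle, so a bidder who switches can always use one of his listed bundles. As in [1, Appendix C], we let him do so. Remaining ties are broken by any fixed rule. The dynamics form a finite Markov chain, and a single-minded bidder never withdraws a bid once he has placed it.

The idea is to make most bidders chase bundles that are available only briefly. Let $y$ be a large power of two, and set
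$$D=y^2,\qquad K=y^4,\qquad Q=y^7,\qquad \ell=\log_2K.$$

### Oscillators

An *oscillator*, adapted from the cycle in [1, Appendix C], has six items and four bidders:

| Bidder | XOR bids |
|---|---|
| I | $\{1,2\}$ for $40$; $\{4\}$ for $60$ |
| II | $\{1\}$ for $20$; $\{2,3\}$ for $50$ |
| III | $\{3,5\}$ for $40$ |
| IV | $\{4,6\}$ for $50$ |

Outside bids will touch only items $5$ and $6$, and will have value below $3$. So an oscillator's evolution depends only on the activations of its own bidders.

Call an oscillator *live* if III and IV are both activated before either I or II. This happens with probability $1/6$, independently across oscillators. In a live oscillator, III and IV bid permanently. Once I and II have also bid, their utilities are as follows:

- Bidder I gets $10$ from $\{4\}$. From $\{1,2\}$ he gets $20$ if II bids on $\{1\}$, and $0$ otherwise.
- Bidder II gets $10$ from $\{2,3\}$. From $\{1\}$ he gets $20$ if I bids on $\{4\}$, and $0$ otherwise.

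In each of the four states, exactly one of I and II wants to switch. Bidder III wins exactly when II bids on $\{1\}$, and IV wins exactly when I bids on $\{1,2\}$. Each switch therefore flips the parity of the number of winners among III and IV.

Take $\ell$ groups of $K$ oscillators. The *address* $X\in\{0,1\}^\ell$ records, for each group, the parity of the number of winning bidders of types III and IV. Since $2^\ell=D^2$, we can identify addresses with pairs in $[D]\times[D]$.

### Boards, gates and followers

There are $K$ *boards*, each with $D$ row items and $D$ column items. The address selects one row item and one column item on every board. Call these two items the board's *addressed pair*.

Take a circuit of NOR gates, with fan-in and fan-out at most two, whose inputs are the win indicators of the bidders of types III and IV. It has one output for each board item, equal to $1$ exactly when that item is not addressed. Computing the parities, decoding them, and copying the result to all boards takes $O(\ell K+\ell D+KD)=O(y^6)$ gates.

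We use the standard simulation of circuits by greedy selection (compare [19]). Each wire is an item. The input wires are the oscillators' items $5$ and $6$, and the output wires are the board items. Each gate is a single-minded bidder who wants its at most four incident wires. Gate values lie in $(2,3)$ and decrease strictly in topological order.

Finally, there are $Q$ *followers*. Each has an XOR bid of $1$ for a private item, and a bid of $2$ for every row–column pair on any one board. Thus $n=\Theta(y^7)$ and $\mathrm{OPT}\ge y^7$.

### Recurrent states

A gate that has bid wins exactly when none of its predecessors wins. Suppose a gate has not bid and none of its predecessors wins. Activating it would then add a permanent bid, so the state is not recurrent.

Hence the circuit is evaluated correctly in every recurrent state, and the gates take every board item except the addressed pairs. At most one follower wins on each board. The welfare in a recurrent state is therefore at most
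$$O(y^6)+\#\{\text{followers bidding on their private items}\}.\tag{5}$$

For a follower, an addressed pair on which no other follower bids gives utility $2$. His private item gives utility $1$, and every other pair gives utility $0$. So after activation he bids on an addressed pair, unless other followers occupy all $K$ of them. In that case he bids on his private item.

### The stationary distribution

By the Chernoff and union bounds, with probability $1-o(1)$ every group contains at least $K/12$ live oscillators. Fix a recurrent class reached on this event, and let $\pi$ be its stationary distribution.

Start in this class and activate the bidders by independent rate-one Poisson clocks. This continuous-time chain also has stationary distribution $\pi$. The parity flips of the live oscillators form independent rate-one Poisson processes. They are independent of the remaining oscillators, and the whole address process is independent of the followers' clocks.

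A Poisson variable with mean $\mu$ has any prescribed parity with probability at most $(1+e^{-2\mu})/2$. Therefore, for $0\le s\le t$,
$$\Pr[X(t)=X(t-s)]\le\Bigl(\frac{1+e^{-Ks/6}}2\Bigr)^{\ell}\le\frac1K+e^{-Ks/6}.$$
The second inequality follows from the convexity of $x\mapsto((1+x)/2)^\ell$ on $[0,1]$.

A follower who has been activated can be bidding on a currently addressed pair only if the address is the same as at his last activation. At time $t$, the probability that a given follower bids on an addressed pair is thus at most
$$e^{-t}+\int_0^t e^{-s}\Bigl(\frac1K+e^{-Ks/6}\Bigr)ds\le e^{-t}+\frac7K.$$

Let $B$ count the followers bidding on addressed pairs. Letting $t\to\infty$ gives $\mathbb E_\pi[B]\le7Q/K$. By Markov's inequality,
$$\pi(B\ge K)\le 7Q/K^2=7/y.$$

By stationarity, the probability that a follower bids on his private item equals the probability that activating him would leave him bidding on it. That event requires $B\ge K$. So the expected number of followers bidding on private items is at most $7Q/y=7y^6$.

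By (5) and the ergodic theorem for finite Markov chains, the long-run average welfare is $O(y^6)=O(n^{-1/7})\cdot\mathrm{OPT}$. ∎
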